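\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,enumerate,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\EE{\mathbb E}
\def\nn{\mathcal N}
\def\LL{\mathcal L}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\eps{\varepsilon}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newproof{proof}{Proof}
\newproof{proofA}{Proof of Theorem \ref{t14} (ii)}
\newproof{proofB}{Proof of Theorem \ref{t12}}
\newproof{proofC}{Proof of Corollary \ref{c15}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Bases in which almost every number has a normal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

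\begin{abstract}
Sidorov conjectured in 2003 that in every base $q\in(1,2)$ almost every number has a normal expansion with digits $0$ and $1$. We show that this is false for every Pisot base and true for every transcendental base. More precisely, the numbers having a normal expansion always form a set of the same Hausdorff dimension as the Bernoulli convolution $\nu_q$, and, if $q$ is not a Salem number, this set has full Lebesgue measure if and only if $\dim\nu_q=1$. For all bases other than Pisot and Salem numbers we determine, more generally, the ergodic measures $\mu$ for which almost every number has a $\mu$-generic expansion.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

Fix a base $q\in(1,2)$. By an \emph{expansion} of a real number $x$ we mean a sequence $(c_i)$ of zeros and ones satisfying
\begin{equation*}
\sum_{i=1}^\infty\frac{c_i}{q^i}=x.
\end{equation*}
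The numbers having an expansion fill the interval $I_q:=[0,1/(q-1)]$. An expansion is \emph{universal} if it contains every finite word, and \emph{normal} if every word of length $r$ occurs in it with frequency $2^{-r}$, for all $r\ge1$.

In base $2$ almost every number is normal by Borel's theorem. For $q<2$ the greedy algorithm never produces a normal expansion. On the other hand, almost every $x\in I_q$ has a continuum of expansions \cite{Sid-cont}, and one may look for a normal one among them. Erd\H os and Komornik \cite{EK} showed that every interior point of $I_q$ has a universal expansion if $q$ is close to $1$. Sidorov \cite{Sid} then obtained the following metric results.

\begin{theorem}[Sidorov, 2003]\label{t11}\mbox{}
\begin{enumerate}[\upshape(i)]
\item For every $q\in(1,2)$, almost every $x\in I_q$ has a universal expansion.
\item For almost every $q\in(1,2)$, almost every $x\in I_q$ has a normal expansion.
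\end{enumerate}
\end{theorem}

Let $\nn_q$ be the set of numbers having a normal expansion. The following question is raised in \cite[Section 4]{Sid}:
\begin{itemize}
\item[Q.] Does $\nn_q$ have full Lebesgue measure for \emph{every} $q\in(1,2)$?
\end{itemize}
Sidorov conjectured there that the answer is affirmative, even for Pisot numbers.

We recall that an algebraic integer $q>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc, and a \emph{Salem number} if they lie in the closed unit disc, at least one of them on the boundary. We say that $q$ \emph{has no overlaps} if it is not a root of a nonzero polynomial with coefficients in $\set{-1,0,1}$. This holds whenever $q$ is not an algebraic integer.

Theorem \ref{t11} (ii) rests on the \emph{Bernoulli convolution} $\nu_q$, the distribution of $\sum c_iq^{-i}$ for independent fair digits. Clearly $\nu_q(\nn_q)=1$. If $\nu_q$ is absolutely continuous, then it is equivalent to the Lebesgue measure on $I_q$ \cite{MS}, and so $\nn_q$ has full measure. Absolute continuity holds for almost all bases by Solomyak \cite{Sol}, and outside a set of Hausdorff dimension zero by Shmerkin \cite{Shm}. It also holds for various algebraic bases; see \cite{Gar62} and, for rational bases, the recent preprint \cite{Rat}. But it fails for all Pisot numbers, and for some other bases too \cite{OAI2}.

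More is known about single digits. Li \cite{Li} proved that in every base almost every number has an expansion in which both digits have frequency $1/2$. Baker and Kong \cite{BK} proved the same for every interior point if $q\le1.80193\ldots$.

In order to state our results we introduce the \emph{Garsia entropy}
\begin{equation*}
H_q(\mu):=\lim_{n\to\infty}\frac{H(S_n)}{n}=\inf_{n\ge1}\frac{H(S_n)}{n},\qquad S_n:=\sum_{i=1}^nc_iq^{n-i}.
\end{equation*}
Here $(c_i)$ is distributed according to a shift-invariant probability measure $\mu$ on $\set{0,1}^{\mathbb N}$, and $H$ is the Shannon entropy. For independent fair digits we write simply $H_q$. If $q$ has no overlaps, then $H_q(\mu)$ is the usual entropy $h(\mu)$. We have
\begin{equation}\label{11}
\dim\nu_q=\min\set{1,\frac{H_q}{\log q}}
\end{equation}
by Hochman \cite{Hoc} for algebraic $q$ (see \cite{BV}), and by Varj\'u \cite{Var} for transcendental $q$.

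\begin{theorem}\label{t12}
Let $q\in(1,2)$.
\begin{enumerate}[\upshape(i)]
\item $\dim_H\nn_q=\dim\nu_q$.
\item If $q$ is a Pisot number, then $\dim_H\nn_q<1$. Hence almost no number has a normal expansion.
\item If $q$ has no overlaps, in particular if $q$ is transcendental, then almost every $x\in I_q$ has a normal expansion.
\item If $q$ is not a Salem number, then $\nn_q$ has full measure in $I_q$ if and only if $\dim\nu_q=1$.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{r13}\mbox{}
\begin{itemize}
\item Part (ii) gives a negative answer to Q. For the Golden Ratio, (i) and a computation of Alexander and Zagier \cite{AZ} yield $\dim_H\nn_q\approx0.9957$. A related result of Feng and Sidorov \cite{FS} says that in a Pisot base the expansions of almost every number have exponentially fewer than $(2/q)^n$ prefixes of length $n$.
\item The main work lies in (iii) and (iv). There we pass from full dimension to full measure without knowing whether $\nu_q$ is absolutely continuous.
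\item One case remains undecided: we do not determine the measure of $\nn_q$ if $q$ is a Salem number with $\dim\nu_q=1$.
\end{itemize}
\end{remarks}

Theorem \ref{t12} will follow from a result on arbitrary digit statistics. A sequence is \emph{$\mu$-generic} if every word occurs in it with frequency equal to the $\mu$-measure of the corresponding cylinder. Let $\nn_q(\mu)$ be the set of numbers having a $\mu$-generic expansion.

\begin{theorem}\label{t14}
Let $q\in(1,2)$, and let $\mu$ be an ergodic shift-invariant probability measure.
\begin{enumerate}[\upshape(i)]
\item $\dim_H\nn_q(\mu)\le H_q(\mu)/\log q$.
\item If $q$ is neither a Pisot nor a Salem number, and $H_q(\mu)\ge\log q$, then $\nn_q(\mu)$ has full measure in $I_q$.
\end{enumerate}
\end{theorem}

Note that the critical case $H_q(\mu)=\log q$ is included in (ii).

\begin{corollary}\label{c15}
Assume that $q\in(1,2)$ has no overlaps.
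\begin{enumerate}[\upshape(i)]
\item For an ergodic $\mu$, almost every $x\in I_q$ has a $\mu$-generic expansion if and only if $h(\mu)\ge\log q$.
\item For $0<f<1$, almost every $x\in I_q$ has an expansion in which the digit $1$ has frequency $f$ if and only if $f^{-f}(1-f)^{f-1}\ge q$.
\end{enumerate}
\end{corollary}

Our method is to exchange a block of digits for another block of nearly the same value. Such an exchange becomes visible in the remainders only much later. If many of them become visible at the same time, then they spread the remainders evenly over an interval. Chains of small differences were already used by Erd\H os, Jo\'o and Komornik \cite{EJK}. Two further ideas come from the recent work of Kittle and Kogler \cite{KK} on the exact overlaps conjecture (see also \cite{OAI1}): to collect contributions to one scale from disjoint blocks of very different lengths, and to compare a random variable with a sum of independent copies. Those papers concern points that are typical for a self-similar measure. We need points that are typical for the Lebesgue measure, and we do not use their theorems.

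Section \ref{s2} contains some elementary facts on words and their values, and Section \ref{s3} the short proof of Theorem \ref{t14} (i). In Section \ref{s4} we show that every large set of values contains a large binary tree. These trees are used in Section \ref{s5} to count the prefixes of a typical number with weights. The remaining results are deduced in Section \ref{s6}, and Section \ref{s7} lists some open questions.

\section{Words and their values}\label{s2}

We write $M:=1/(q-1)$, so that $I_q=[0,M]$ and $M>1$. For a word $w=c_1\cdots c_n$ we define its \emph{value} and the corresponding remainder map by
\begin{equation*}
[w]:=\sum_{i=1}^nc_iq^{n-i}\qtq{and}T_wy:=q^ny-[w].
\end{equation*}
Let $\Lambda_n\subset[0,Mq^n]$ be the set of values of the words of length $n$. A sequence is an expansion of $x$ if and only if $T_wx$ stays bounded as $w$ runs over its prefixes. Set
\begin{equation*}
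a:=\frac{M-1}{2},\quad \ell:=\frac{\min\set{a,1}}{4},\quad K:=[a,a+1],\quad K_j:=K+[-j\ell,j\ell].
\end{equation*}
Then $K\subset K_1\subset K_2\subset K_3\subset(0,M)$. Throughout the paper $U$ denotes a random variable, uniformly distributed in $[-\ell,\ell]$.

\begin{lemma}\label{l21}\mbox{}
\begin{enumerate}[\upshape(i)]
\item Each $y\in K$ is mapped into $K$ by $T_0$ or by $T_1$.
\item If $F\subset(0,M)$ is compact and $n$ is large enough, then each $y\in F$ is mapped into $K$ by some word of length $n$.
\item If $n$ is large enough, then each interval $J\subset I_q$ of length $\ell$ contains $T_w^{-1}(I_q)$ for some word $w$ of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $qy\notin K$, then $a<qy-1\le y$.

(ii) If $0<y<a$, then the first iterate $q^jy\ge a$ is smaller than $qa\le a+1$. The case $y>a+1$ is symmetric. We conclude by (i).

(iii) Take a prefix of an expansion of the midpoint of $J$. \qed
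\end{proof}

We fix $n_0$ such that (ii) with $F=K_3$, and (iii), hold for all $n\ge n_0$.

The next lemma is a variant of Garsia's separation argument \cite{Gar62}.

\begin{lemma}\label{l22}\mbox{}
\begin{enumerate}[\upshape(i)]
\item There exist numbers $0\le\kappa_N=O(\log N)$ such that, for all $m$, each real number has at most $e^{\kappa_Nm}$ representations $\sum_{i=1}^md_iq^{N(m-i)}$ with $d_i\in\Lambda_N$.
\item If $q$ has no overlaps, then it is neither a Pisot nor a Salem number.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ is not an algebraic integer, then (i) holds with $\kappa_N=0$ and (ii) is obvious. So let $q$ be an algebraic integer of degree $g$. Since $\mathbb Z[q]$ is a lattice in the Minkowski embedding, it has $O(R^g)$ elements whose conjugates lie in prescribed discs of radius $R\ge1$.

(i) Fix one representation $(d_i)$. For any other representation $(d_i')$ set $\delta_0:=0$ and $\delta_i:=q^N\delta_{i-1}+d_i-d_i'$. These are the values at $q$ of polynomials $\delta_i(z)$ with coefficients in $\set{-1,0,1}$. Let $\alpha$ be a conjugate of $q$.
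\begin{itemize}
\item If $|\alpha|<1$, then $|\delta_i(\alpha)|\le1/(1-|\alpha|)$.
\item If $|\alpha|>1$, then $|\delta_i(\alpha)|\le1/(|\alpha|-1)$, because $\delta_m(\alpha)=0$.
\item If $|\alpha|=1$, then $|\delta_i(\alpha)-\alpha^N\delta_{i-1}(\alpha)|\le N$.
\end{itemize}
Hence, given $\delta_{i-1}$, there are $O(N^g)$ possibilities for $\delta_i$, and thus for $d_i'$.

(ii) For a Pisot or Salem number the same lattice count gives $\#\Lambda_n=O(n^gq^n)=o(2^n)$. \qed
\end{proof}

Let $V_n(y):=\#\set{v\in\Lambda_n:q^ny-v\in K}$ be the number of \emph{distinct} remainders of $y$ in $K$ after $n$ steps. Pisot and Salem numbers are excluded from Theorem \ref{t14} (ii) only because of the following lemma.

\begin{lemma}\label{l23}
If $q$ is neither a Pisot nor a Salem number, then there exists $\gamma_0>0$ such that
\begin{equation*}
\inf_{y\in K_1}\EE\log V_n(y+U)\ge\gamma_0n\quad\text{for all large }n.
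\end{equation*}
\end{lemma}

\begin{proof}
First we find two words $u,v$ of equal length such that
\begin{equation}\label{21}
|[u]-[v]|<M,\qtq{and}[uu']\ne[vv']\text{ for all words }u',v'\text{ of equal length}.
\end{equation}
If $q$ has no overlaps, then we take $u=0$ and $v=1$. Otherwise $q$ is an algebraic integer, and it has a conjugate $\alpha\ne q$ with $|\alpha|>1$. By a result of Akiyama and Komornik \cite[Proposition 3.2 (a)]{AK}, valid for all $q\in(1,2)$ and all complex $\alpha\neq q$ with $|\alpha|>1$, there is a sequence $(s_i)\subset\set{-1,0,1}$ satisfying
\begin{equation*}
\sum_{i=0}^\infty s_iq^{-i}=0\qtq{and}\sum_{i=0}^\infty s_i\alpha^{-i}\ne0.
\end{equation*}
For a large $n$ the polynomial $P(z):=\sum_{i=0}^ns_iz^{n-i}$ therefore satisfies $|P(q)|\le M$ and $|P(\alpha)|>1/(|\alpha|-1)$. Write $P(q)=[u]-[v]$. By conjugation, the last inequality excludes both $P(q)=\pm1/(q-1)$ and $[uu']=[vv']$. This proves \eqref{21}.

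By \eqref{21} there is a nondegenerate compact interval $J\subset I_q$ with $T_uJ\cup T_vJ\subset(0,M)$. By Lemma \ref{l21} we may thus fix $c>0$ and an integer $k\ge n_0$ with $q^k\ge2$, having the following property. For each $y\in K_1$, with probability at least $c$, the point $y+U/2$ is mapped into $K$ by two words of length $k$ of the form $wuu'$ and $wvv'$. It is always mapped into $K$ by at least one word of length $k$.

Start from $y\in K_1$, and let $U_0,U_1,\ldots$ be independent copies of $U$. In step $i$ we add $U_i/2$ to all current points. Then we replace each of them by two images as above if this is possible, and by one image in $K$ otherwise. By Jensen's inequality, each step increases the expected logarithm of the number of words by at least $c\log2$.

The words obtained after $j$ steps have distinct values by \eqref{21}, and they map $y+\xi$ into $K$, where $\xi:=\sum_{i<j}q^{-ik}U_i/2$. Hence $\EE\log V_n(y+\xi)\ge jc\log2$ for all $n\ge jk$, by Lemma \ref{l21} (i). The lemma follows because the density of $\xi$ is at most twice that of $U$, and $V_n\ge1$ on $K_2$. \qed
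\end{proof}

\section{Proof of Theorem \ref{t14} (i)}\label{s3}

Fix $r\ge1$ and $\eps>0$, and let $(c_i)$ be a $\mu$-generic expansion of $x$. For $0\le j<r$, let $P_{n,j}$ be the empirical distribution of the $n$ values
\begin{equation}\label{31}
[c_{j+ir+1}\cdots c_{j+ir+r}],\quad i=0,\ldots,n-1.
\end{equation}
The average of $P_{n,0},\ldots,P_{n,r-1}$ converges to the distribution of $S_r$. Since entropy is concave and continuous, for each large $n$ there is a $j$ with $H(P_{n,j})\le H(S_r)+\eps$.

There are at most $(n+1)^{2^r}$ empirical distributions $P$, and each of them arises from at most $e^{nH(P)}$ sequences of $n$ values. The word $c_1\cdots c_j$ and the values \eqref{31} determine $x$ up to an error $Mq^{-nr}$. So there is a family of at most
\begin{equation*}
2^r(n+1)^{2^r}e^{n(H(S_r)+\eps)}
\end{equation*}
intervals of length $Mq^{-nr}$, independent of $x$, whose union contains $x$ for all large $n$. It follows that
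\begin{equation*}
\dim_H\nn_q(\mu)\le\frac{H(S_r)+\eps}{r\log q}.
\end{equation*}
It remains to let $\eps\to0$ and $r\to\infty$. \qed

\section{Trees of values}\label{s4}

In this section and the next one we fix $N$ such that $Q:=q^N\ge2$, and we work in base $Q$ over the alphabet $D:=\Lambda_N$. For $w=d_1\cdots d_n\in D^n$ we write $[w]:=\sum d_iQ^{n-i}$ and $T_wy:=Q^ny-[w]$. These are the same values and maps as those of the binary words of length $Nn$.

A sum of $k$ elements of $[D^m]$ is determined by the number of times each letter is used at each position. Hence
\begin{equation}\label{41}
\#\set{x_1+\cdots+x_k:x_i\in[D^m]}\le(k+1)^{m\#D}.
\end{equation}
This is the only property of $[D^m]$ used in the present section. In particular, no lower bound on the distance between two values is needed.

A \emph{$0$-tree} is a set consisting of one real number. For $d\ge1$, a \emph{$d$-tree of scale} $j\in\mathbb Z$ is the union of two $(d-1)$-trees $T^0,T^1$, whose scales are greater than $j$ if $d\ge 2$, such that
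\begin{equation}\label{42}
Q^{-j}\le y'-y\le Q^{2-j}\qtq{for all}y\in T^0,\ y'\in T^1.
\end{equation}
The decomposition and the scales are part of the data. The trees of positive depth occurring in the recursive decomposition are the \emph{nodes}. A point of a $d$-tree is labelled by $d$ bits, and its \emph{branch} consists of the $d$ nodes containing it. Any two distinct points form a $1$-tree.

The \emph{rank} of a nonempty finite set is the largest $d$ such that it contains a $d$-tree. This is a metric version of the Horton--Strahler number.

\begin{lemma}\label{l41}
For each $s>0$ there exists $c_0>0$ such that every set $E\subset[D^m]$ with $\#E\ge e^{sm}$ has rank at least $c_0m$.
\end{lemma}

\begin{proof}
We assign to each nonempty finite set $F$ a point $a(F)\in F$. If $F$ has rank $r\ge1$, then we take $a(F)$ in an $r$-tree $T\subset F$ of the largest possible scale. We claim that
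\begin{equation}\label{43}
\text{$F\cap J$ has smaller rank than $F$}
\end{equation}
whenever $x\in F\setminus\set{a(F)}$, and $J\ni x$ is an interval of length at most $Q^{-5}|x-a(F)|$.

Indeed, put $z:=|x-a(F)|$, and suppose that $F\cap J$ contains an $r$-tree $T'$ of scale $j'$. Then $Q^{-j'}\le Q^{-5}z$. The scale of $T$ is at least $j'$, so the diameter of $T$ is at most $Q^{-3}z$. Thus $T'$ lies on one side of $T$, and all distances between them belong to $[3z/4,5z/4]$. If $Q^{-j}\le3z/4<Q^{1-j}$, then $j<j'$, and $T\cup T'$ is an $(r+1)$-tree of scale $j$. This is impossible.

Choose $k$ with $\#D\log(k+1)\le ks/2$, and an integer $b$ with $2^b\ge\max\set{Q^5,4k}$. For each $j\in\mathbb Z$ we cut the set $\set{z:2^{-j}\le|z|<2^{1-j}}$ into $2^{b+1}$ intervals of length $2^{-j-b}$, called the \emph{symbols of order $j$}.

We define the \emph{code} of $x$ in $F$ recursively. It is empty if $x=a(F)$. Otherwise it consists of the symbol $\sigma$ containing $x-a(F)$, followed by the code of $x$ in $F\cap(a(F)+\sigma)$. The code determines $x$, and the orders of its symbols strictly increase. By \eqref{43}, the codes in $E$ have length at most $r$, where $r$ now denotes the rank of $E$.

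Let $x_1,\ldots,x_k$ be independent and uniformly distributed in $E$, and let $S$ be their sum. Call $j$ a \emph{collision} if one of the $k$ codes contains a symbol of order $j$, and another one contains a symbol of order in $[j,j+b)$. Let $P_j$ be the probability that the code of $x_1$ contains a symbol of order in $[j,j+b)$. Then $\sum P_j\le br$, and $j$ is a collision with probability at most $k^2P_j^2$. An event of probability $P$ has entropy at most $2\sqrt P$. Therefore the random set $\mathcal C$ of collisions satisfies
\begin{equation}\label{44}
H(\mathcal C)\le2kbr.
\end{equation}

Given $S$ and $\mathcal C$, we reconstruct the $k$ codes together, one symbol at a time, by nondecreasing order. Let $F_1,\ldots,F_k$ be the sets reached so far, and let $j$ be the order of the next symbol.
\begin{itemize}
\item If $j\in\mathcal C$, then $j$ is either the order of the preceding symbol, or the least element of $\mathcal C$ not yet met.
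\item If $j\notin\mathcal C$, then one of the numbers $|x_i-a(F_i)|$ belongs to $[2^{-j},2^{1-j})$, and the others are less than $2^{1-j-b}$. Hence $2^{-j-1}\le|S-\sum a(F_i)|<2^{2-j}$, which leaves three values for $j$.
\end{itemize}
At each of at most $kr$ steps we thus have at most $5k2^{b+1}+1$ options, including that of stopping. Using \eqref{41} and \eqref{44} we obtain
\begin{equation*}
ksm\le H(x_1,\ldots,x_k)\le\frac{ksm}{2}+2kbr+kr\log(5k2^{b+1}+1).
\end{equation*}
Since $k$ and $b$ do not depend on $m$, the lemma follows. \qed
\end{proof}

Next we show that the scales may be taken from a small set which does not depend on $E$.

\begin{proposition}\label{p42}
For each $s>0$ there exist $c,C_1>0$, and for all large $m$ a set $\LL_m\subset\mathbb Z$ with $\#\LL_m\le C_1m$, having the following property. If $E\subset[D^m]$ with $\#E\ge e^{sm}$, and $\mathcal F\subset\mathbb Z$ with $\#\mathcal F\le cm$, then $E$ contains a $\lceil cm\rceil$-tree all of whose nodes have their scales in $\LL_m\setminus\mathcal F$.
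\end{proposition}

\begin{proof}
We use the following \emph{pruning rule}. If a uniformly random branch of a tree has on average $\alpha$ nodes with scales in a set $\LL$, then the tree contains a tree of depth at least $\alpha/2$ with all scales in $\LL$.

This follows by induction. Let the two halves contain such trees of depths $r_0$ and $r_1$. We may always keep the deeper one, and if $r_0=r_1$ and the top scale is in $\LL$, then we may join them. So we reach depth at least $(r_0+r_1)/2$ in all cases, and at least $(r_0+r_1+1)/2$ if the top scale is in $\LL$.

Set $d:=\lceil c_0m\rceil$ and $d':=\lfloor d/4\rfloor$. Choose $k$, then $b$, and then $\delta>0$ such that
\begin{equation*}
\frac{(k-1)c_0\log2}{4}>\#D\log(k+1),\qquad kQ^{1-b}<1,\qquad k^2(2b+1)\delta\le\frac12.
\end{equation*}
Call a scale \emph{popular} for a $d'$-tree if it occurs on a random branch with probability at least $\delta$. There are at most $d'/\delta$ popular scales. As long as possible, we select $d'$-trees $T_1,T_2,\ldots\subset[D^m]$ such that all scales of $T_i$ are at distance greater than $b$ from the popular scales of $T_1,\ldots,T_{i-1}$.

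Suppose that we reach $T_k$, and choose independent uniform points $x_i\in T_i$. Call two nodes on two different branches \emph{close} if their scales differ by at most $b$. The expected number of close pairs is at most $k^2d'(2b+1)\delta\le d'/2$. So at least $2^{kd'-1}$ of the $k$-tuples have at most $d'$ close pairs.

Such a $k$-tuple is determined by its sum and at most $d'$ further bits. Indeed, let us descend the $k$ trees together, always treating a current node of the smallest scale $j$. If it is close to another current node, then we use one further bit. Otherwise the other current nodes have total diameter at most $kQ^{1-j-b}<Q^{-j}$, and by \eqref{42} the sum tells us which half to take. Hence
\begin{equation*}
2^{kd'-1}\le2^{d'+1}(k+1)^{m\#D}
\end{equation*}
by \eqref{41}, and this is false for large $m$.

So the selection stops earlier. This provides a set $\LL_m$ of at most $k(2b+1)d'/\delta$ scales such that no $d'$-tree in $[D^m]$ has all its scales outside $\LL_m$.

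Put $c:=c_0/8$. By Lemma \ref{l41} the set $E$ contains a $d$-tree. By the pruning rule its branches have on average fewer than $d/2$ scales outside $\LL_m$, and hence at least $d/4$ scales in $\LL_m\setminus\mathcal F$. A second application of the rule completes the proof. \qed
\end{proof}

\section{Counting prefixes with weights}\label{s5}

Fix a nonempty set $G\subset D$ of \emph{good} letters, and write $\kappa:=\kappa_N$. For $t\ge0$, a word $w$ containing $j$ letters outside $G$ is given the weight $p(w):=e^{-tj}$. Set
\begin{equation*}
Z_n(y):=\sum_{w\in D^n,\ T_wy\in K}p(w)\qtq{and}A(t):=\log\Big(\frac1Q\sum_{d\in D}p(d)\Big).
\end{equation*}
Then $\int Z_n(y)\,dy=e^{nA(t)}$. By Lemma \ref{l21} we have, with $C_0:=t+\log\#D$,
\begin{equation}\label{51}
|\log Z_n(y)|\le C_0n\qtq{for all}y\in K_3,\ n\ge n_0.
\end{equation}
We compare $A(t)$ with the typical growth rate
\begin{equation*}
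\gamma(t):=\liminf_{n\to\infty}\frac1n\inf_{y\in K_1}\EE\log Z_n(y+U).
\end{equation*}
The function $\gamma$ is Lipschitz continuous, and $\gamma\le A$ by Jensen's inequality.

First we show that the mean rate $A(t)$ is attained on average over a large cube with short edges.

\begin{lemma}\label{l51}
Fix $t\ge0$. There exists $c_1>0$, and for each large $k$ an integer $P$, with the following property. Let $P'\ge P$, and
\begin{equation*}
y(\omega)=y^*+\sum_{i=1}^{P'}\omega_i\delta_i,\quad\omega\in\set{0,1}^{P'},
\end{equation*}
where $y^*\in\mathbb R$ and $Q^{-3k}\le\delta_i\le Q^{2-2k}$. Then for all $|u|\le\ell$ we have
\begin{equation*}
\sum_\omega Z_k(y(\omega)+u)\ge c_1e^{kA(t)}\#\set{\omega:y(\omega)\in K_1}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\sigma:=\lceil\ell Q^{3k}\rceil$, and choose $n$ with $\binom{2n}{n-\sigma}\ge\frac12\binom{2n}{n}$. If $P$ is large, then $2n$ of the numbers $\delta_i$ lie in an interval $[r,2r]$ with $Q^{-3k}\le r\le Q^{2-2k}$. By fixing the other coordinates we may assume that there are no others.

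The cube has a partition into symmetric chains \cite{dB}. The chains of at least $2\sigma+1$ elements contain at least half of each layer. Averaging over the permutations of the coordinates, we may therefore assume that these long chains contain at least half of the vertices with $y(\omega)\in K_1$.

Consider a long chain containing such a vertex. Along the chain $y(\omega)$ increases by steps in $[r,2r]$, and by at least $2\ell$ altogether. So the chain has at most $3/r$ vertices with $y(\omega)\in K_1$, and the convex hull of its points $y(\omega)+u$ contains an interval of length $\ell$ in $K_3$.

By Lemma \ref{l21} (iii) there is a word $v\in D^{n_0}$ such that this interval contains $T_{vw}^{-1}(K)$ for all $w\in D^{k-n_0}$. Each of these intervals has length $Q^{-k}\ge4r$, and hence contains at least $Q^{-k}/(4r)$ of the points. Consequently, the sum of $Z_k(y(\omega)+u)$ over the chain is at least
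\begin{equation*}
\frac{Q^{-k}}{4r}\sum_{w\in D^{k-n_0}}p(vw)\ge\frac{1}{4r}Q^{-n_0}e^{-tn_0}e^{(k-n_0)A(t)}.
\end{equation*}
We conclude by summing over the chains. \qed
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{p52}
Let $t\ge0$. If
\begin{equation}\label{52}
\gamma(t)>(1-\rho)A\Big(\frac{t}{1-\rho}\Big)+\rho\kappa\qtq{for some}\rho\in(0,1),
\end{equation}
then $\gamma(t)=A(t)$.
\end{proposition}

The idea is to give each word a credit for every exchange of blocks whose effect is still to come. If few exchanges take effect at a given time, then little credit is lost. If many do, then Lemma \ref{l51} makes up for the loss. The credits therefore accumulate, and the growth rate exceeds $\gamma(t)$ unless it already equals $A(t)$.

\begin{proof}
We write $\gamma:=\gamma(t)$, and we assume on the contrary that $\Delta:=A(t)-\gamma>0$.

\medskip
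\emph{Step 1: the constants.}
Choose $s>0$ such that
\begin{equation*}
\gamma':=(1-\rho)A\Big(\frac{t}{1-\rho}\Big)+\rho(\kappa+s)<\gamma,
\end{equation*}
and let $c,C_1,\LL_m$ be given by Proposition \ref{p42}. Set
\begin{equation*}
C_2:=\frac{8C_1(C_1+1)}{c},\qquad\eta:=\frac{c\Delta}{32C_2},\qquad\eps:=\frac14\min\set{\eta,\gamma-\gamma'}.
\end{equation*}
Fix $k\ge\max\set{n_0,2}$ so large that Lemma \ref{l51} applies, and
\begin{equation}\label{53}
c_1e^{k\Delta/2}\ge1,\qquad2C_0Q^{-k}\le\eps,\qquad\inf_{y\in K_1}\EE\log Z_k(y+U)\ge(\gamma-\eps)k.
\end{equation}
With $P$ as in Lemma \ref{l51}, choose integers $h$ and then $L$ such that
\begin{equation}\label{54}
\lambda:=\frac{\Delta}{2C_2h}\le\frac{\eps}{P}\qtq{and}2C_2hkQ^{-L}\le\ell.
\end{equation}
Finally, we choose multiples $m_1<\cdots<m_h$ of $k$. Here $m_1$ is large in terms of all the preceding constants, and $m_{i+1}$ is large in terms of $h$, $m_i$ and $R_i:=\max(\LL_{m_i}\cup\set{0})$.

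Let $T$ be any multiple of $2m_1\cdots m_h$. In what follows, a \emph{time} is a multiple of $k$.

\medskip
\emph{Step 2: the blocks.}
Fix a \emph{level} $i\in\set{1,\ldots,h}$ and write $m=m_i$. Cut $(0,T]$ into slots of length $2m$. In each slot we place a block $B=(b_B,e_B]$ of length $m$, with offsets chosen independently and uniformly from $\set{0,k,\ldots,m-k}$. For $j\in\LL_m$ we say that the pair $(B,j)$ is \emph{due} at the time $n$ determined by
\begin{equation}\label{55}
n+2k\le e_B+j<n+3k.
\end{equation}
The pair is \emph{crowded} if more than $C_2k$ pairs of level $i$ are due at this time.

Given $B$ and $j$, at most $k$ of these pairs belong to $B$. Each $j'\in\LL_m$ yields such a pair with another block with probability at most $k/m$. So $(B,j)$ is crowded with probability at most $(C_1+1)/C_2$, and $B$ has on average at most $cm/8$ crowded pairs. We may thus fix the offsets so that at least three quarters of the blocks have at most $cm/2$ crowded pairs. We discard the other blocks.

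Having done this at all levels, we also discard each block $B$ of level $i$ for which $[b_B,e_B+R_i]$ contains an endpoint of a block of higher level. If the $m_i$ grow fast enough, then this concerns at most a quarter of the slots. The remaining blocks have the following properties:
\begin{enumerate}[(a)]
\item the blocks of each level are disjoint, and their total length is at least $T/4$;
\item if $B$ has level $i$, $B'$ has higher level, and their closures meet, then $b_{B'}<b_B$ and $e_B+R_i<e_{B'}$.
\end{enumerate}
In particular, no two blocks end at the same time.

\medskip
\emph{Step 3: the marks.}
Let $B$ be a block of length $m$. Call $j\in\LL_m$ \emph{allowed} if $j\ge2k$ and $(B,j)$ is not crowded. As long as possible, we remove from $D^m$ sets of words of equal weight whose values are distinct and form a $\lceil cm\rceil$-tree with allowed scales. The removed words are called \emph{$B$-rich}, and the others \emph{$B$-poor}.

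A tree in an interval of length one has only nonnegative scales. So by Proposition \ref{p42} the poor words of a given weight have fewer than $e^{sm}$ values in each such interval. By Lemma \ref{l22} their number $X$ is at most $Y:=2MQ^me^{(s+\kappa)m}$. If their weight is $p$, then $Xp\le(Xp^{1/(1-\rho)})^{1-\rho}Y^\rho$. Summing over the $m+1$ possible weights we obtain
\begin{equation}\label{56}
Q^{-m}\sum_{u\text{ is }B\text{-poor}}p(u)\le2M(m+1)e^{\gamma'm}.
\end{equation}

Now let $n$ be a time and $w\in D^n$. Suppose that $e_B\le n$, and that the subword of $w$ in the positions $B$ is $B$-rich. Then the $\lceil cm\rceil$ nodes on its branch are called \emph{marks} of $w$. A mark of scale $j$ is due when $(B,j)$ is due, and this is not earlier than $e_B$. Since crowded pairs are not used,
\begin{equation}\label{57}
\text{at most $C_2hk$ marks of a word are due at any given time.}
\end{equation}
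A mark of $w$ is \emph{pending} if it is due at a time $\ge n$, and \emph{distant} if it is due at a time $\ge n+L$. Let $\pi(w)$ be the number of pending marks of $w$.

To \emph{flip} a mark means to change the corresponding bit in the label of the subword, and to substitute the word of the same tree which has the new label. By (b), the blocks which carry pending marks at time $n$ are pairwise disjoint, and no other completed block meeting one of them can carry a pending mark, whatever the word. Furthermore, due times do not decrease along a branch. Hence flipping a pending mark changes neither $p(w)$, nor the set of pending bits, nor the marks of the other blocks that are pending. Similarly, flipping a distant mark preserves the set of distant bits.

By \eqref{42} and \eqref{55}, flipping a mark which is due at time $n$ changes $[w]$ by an amount in
\begin{equation}\label{58}
[Q^{-3k},Q^{2-2k}].
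\end{equation}
If the first distant mark of a block is due at time $n'$, then flipping any distant marks of this block changes $[w]$ by at most $Q^{n-n'}$. By \eqref{57} and \eqref{54}, flipping any set of distant marks thus changes $[w]$ by at most $\ell$.

\medskip
\emph{Step 4: a random family of words.}
Fix $y_0\in K_1$, and let $U_0,U_k,U_{2k},\ldots$ be independent copies of $U$. The \emph{position} of $w\in D^n$ is
\begin{equation*}
y(w):=T_w\big(y_0+U_0+Q^{-k}U_k+\cdots+Q^{k-n}U_{n-k}\big),
\end{equation*}
so that $y(wv)=T_v(y(w)+U_n)$ for $v\in D^k$.

Let $\cS_0$ consist of the empty word. Given $\cS_n\subset D^n$, we define three sets:
\begin{itemize}
\item $\widehat\cS_n$ is the closure of $\cS_n$ under flips of pending marks;
\item $\cA_{n+k}$ is the set of words $wv$ with $w\in\widehat\cS_n$, $v\in D^k$ and $y(wv)\in K$;
\item $\cS_{n+k}$ is the closure of $\cA_{n+k}$ under flips of distant marks.
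\end{itemize}
Then $\cS_n$ is nonempty, it depends only on $U_0,\ldots,U_{n-k}$, and its words have their positions in $K_1$. We call $p(w)e^{\lambda\pi(w)}$ the \emph{mass} of $w$, and we denote by $W_n$ the total mass of $\cS_n$.

By \eqref{57} a word has at most $C_2h(L+k)$ pending marks which are not distant. Hence
\begin{equation}\label{59}
\text{the mass of $\widehat\cS_n$ is at most $2^{C_2h(L+k)}W_n$.}
\end{equation}
Let $W_n^-$ be the mass of $\cA_n$, computed without the marks of the block ending at $n$, if there is one. Clearly $W_n\ge W_n^-$.

\medskip
\emph{Step 5: from time $n$ to time $n+k$.}
For $w\in\widehat\cS_n$, consider the blocks having a mark due at time $n$, and the first such mark in each of them. The flips of these marks generate a cube of words of equal mass, and these cubes partition $\widehat\cS_n$. A cube is \emph{large} if its dimension is at least $P$, and \emph{small} otherwise.

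When we pass to time $n+k$, the marks due at time $n$ cease to be pending. In a small cube each word has at most $Pk$ such marks, so by \eqref{54} its mass is multiplied by at least $e^{-\eps k}$. In a large cube this factor is at least $e^{-\lambda C_2hk}=e^{-k\Delta/2}$ by \eqref{57}, and Lemma \ref{l51} applies by \eqref{58}. Since $c_1e^{kA(t)-k\Delta/2}\ge e^{\gamma k}$ by \eqref{53}, we obtain
\begin{equation*}
W_{n+k}^-\ge\sum_{w\in\cS_n}p(w)e^{\lambda\pi(w)}\phi(w),
\end{equation*}
where $\phi(w):=e^{\gamma k}$ in the large cubes, and $\phi(w):=e^{-\eps k}Z_k(y(w)+U_n)$ in the small ones.

Let $X_n$ be the average of $\log\phi$ over $\cS_n$ with respect to the mass. Then $|X_n|\le(C_0+\eps)k$ by \eqref{51}. Jensen's inequality and \eqref{53} give
\begin{equation}\label{510}
\log W_{n+k}^-\ge\log W_n+X_n\qtq{and}\EE(X_n\mid U_0,\ldots,U_{n-k})\ge(\gamma-2\eps)k.
\end{equation}

\medskip
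\emph{Step 6: the gain at the end of a block.}
Let $B=(b,e]$ be a block of length $m$. We claim that
\begin{equation}\label{511}
\EE\log(W_e/W_e^-)\ge\lambda cm/4.
\end{equation}
We condition on $U_0,\ldots,U_{b-k}$. By \eqref{510} and Chebyshev's inequality for sums of martingale differences, the estimate
\begin{equation}\label{512}
W_e^-\ge W_b\exp((\gamma-3\eps)m)
\end{equation}
holds with probability at least $3/4$, because $m\ge m_1$ is large.

By (b), every block completed before time $e$ either ends at or before $b$, or is contained in $B$. Hence the prefix $v$ of length $b$ of any word $vu\in\cA_e$ belongs to $\widehat\cS_b$. Moreover, the blocks strictly contained in $B$ have no pending marks at time $e$. So $vu$ contributes at most $p(v)e^{\lambda\pi(v)}p(u)$ to $W_e^-$.

For fixed $v$ and $u$, the probability that $y(vu)\in K$ is at most $Q^{-m}/(2\ell)$, as we see by integrating first over $U_b$. By \eqref{56} and \eqref{59}, the expected contribution to $W_e^-$ of the words $vu$ with a $B$-poor $u$ is therefore at most
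\begin{equation*}
2^{C_2h(L+k)}\,\frac{M(m+1)}{\ell}\,W_b\exp(\gamma'm).
\end{equation*}
Since $\gamma'<\gamma-3\eps$ and $m_1$ is large, Markov's inequality and \eqref{512} show that, with probability at least $1/2$, the words with a $B$-rich $u$ contribute at least half of $W_e^-$. Each of them has at least $cm$ new pending marks. On this event
\begin{equation*}
W_e\ge\tfrac12\exp(\lambda cm)W_e^-\ge\exp(\lambda cm/2)W_e^-.
\end{equation*}
As $W_e\ge W_e^-$ in all cases, \eqref{511} follows.

\medskip
\emph{Step 7: conclusion.}
Adding up \eqref{510} and \eqref{511}, and using (a) at each of the $h$ levels, we get
\begin{equation*}
\EE\log W_T\ge(\gamma-2\eps)T+\frac{h\lambda cT}{16}=(\gamma-2\eps+\eta)T.
\end{equation*}
The numbers $\pi(w)$ are bounded independently of $T$. Given a large integer $n$, take the largest multiple $T\le n-n_0$ of $2m_1\cdots m_h$. By Lemma \ref{l21}, the position of each word of $\cS_T$ is mapped into $K$ by some word of length $n-T$. Consequently
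\begin{equation*}
\EE\log Z_n(y_0+U_0+\xi)\ge(\gamma-2\eps+\eta)n-O(1)
\end{equation*}
uniformly in $y_0\in K_1$, where $\xi$ is independent of $U_0$, and $|\xi|\le2\ell Q^{-k}\le\ell$.

The distributions of $U_0+\xi$ and $U_0$ are at total variation distance at most $Q^{-k}$. So by \eqref{51} and \eqref{53} we lose at most $\eps n$ by omitting $\xi$. The definition of $\gamma$ now yields $\gamma\ge\gamma-3\eps+\eta$, contradicting the choice of $\eps$. \qed
\end{proof}

\section{Proof of Theorem \ref{t14} (ii), Theorem \ref{t12} and Corollary \ref{c15}}\label{s6}

We apply Proposition \ref{p52} by increasing $t$ continuously from zero. We denote by $|\cdot|$ the Lebesgue measure.

\begin{lemma}\label{l61}
Assume that $q$ is neither a Pisot nor a Salem number. Let $0<\theta<1$, $\delta\ge0$, $q^N\ge2$, and let $G\subset\Lambda_N$ satisfy
\begin{equation*}
\#G\ge q^Ne^{-\delta N}\qtq{and}\theta\gamma_0N>\delta N+\kappa_N.
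\end{equation*}
Let $E_n$ be the set of points of $K_1$ which are mapped into $K$ by some word of $D^n$ having at most $2\theta n$ letters outside $G$. Then $|K_1\setminus E_n|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $t=0$ we have $Z_n\ge V_{Nn}$, so that
\begin{equation}\label{61}
\log(\#D/Q)=A(0)\ge\gamma(0)\ge\gamma_0N>\kappa
\end{equation}
by Lemma \ref{l23}. Hence \eqref{52} holds for $t=0$ with $\rho$ close to $1$, and $\gamma(0)=A(0)$.

Let $p_t$ be the probability vector on $D$ proportional to the weights, and let $\theta_t:=p_t(D\setminus G)$. Then $\theta_t$ tends monotonically to zero. Let $t_1\ge0$ be the least $t$ with $\theta_t\le\theta$. We claim that $\gamma(t_1)=A(t_1)$.

We may assume that $t_1>0$; then $\theta_t\ge\theta$ on $[0,t_1]$. The vector $p_t$ is a convex combination of the uniform distributions on $D$ and on $G$, the first having coefficient at least $\theta_t$. By \eqref{61} and the concavity of entropy,
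\begin{equation*}
A(t)-tA'(t)=H(p_t)-\log Q\ge\theta\gamma_0N-\delta N>\kappa\qtq{for}0\le t\le t_1.
\end{equation*}
The right side of \eqref{52} equals $A(t)$ at $\rho=0$, and its derivative there is $\kappa-A(t)+tA'(t)<0$.

So if $\gamma(t)=A(t)$ for some $t\in[0,t_1]$, then \eqref{52} holds at $t$ with a small $\rho$, and by continuity in a neighbourhood of $t$. By Proposition \ref{p52} the set $\set{t\in[0,t_1]:\gamma(t)=A(t)}$ is therefore relatively open. It is also closed and contains $0$, and the claim follows.

Take $t=t_1$ and $y\in K_1$, and put $Y_n:=e^{-nA(t)}Z_n(y+U)$. Then $\EE Y_n\le1/(2\ell)$ and $\EE\log Y_n\ge-o(n)$, whence $\EE|\log Y_n|=o(n)$. Thus $\frac1n\log Z_n\to A(t)$ in measure on $K_1$.

On the other hand, by Hoeffding's inequality, the words with more than $2\theta n$ letters outside $G$ contribute at most $\exp(nA(t)-2\theta^2n)$ to $\int Z_n$. On $K_1\setminus E_n$ these are the only words that contribute. Hence $|K_1\setminus E_n|\to0$. \qed
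\end{proof}

\begin{proofA}
Call a binary word of length $n$ \emph{$(r,\theta)$-typical} if each word $v$ of length at most $r$ occurs in it $n\mu(v)$ times, up to an error of at most $\theta n$. Here $\mu(v)$ is the measure of the cylinder defined by $v$.

Fix $r$ and $\theta$, and let $G$ be the set of values of the $(r,\theta)$-typical words of length $N$. By the ergodic theorem the other words have total measure $o(1)$ as $N\to\infty$. Therefore
\begin{equation*}
N\log q\le NH_q(\mu)\le H(S_N)\le\log\#G+o(N).
\end{equation*}
Since $\kappa_N=o(N)$, Lemma \ref{l61} applies for some large $N\ge r/\theta$. We represent the good letters by typical words. Then a word of $D^n$ with at most $2\theta n$ other letters becomes an $(r,4\theta)$-typical binary word.

Hence for each $j\ge1$ there exist an integer $n_j\ge\max\set{j^2,n_0}$ with $q^{n_j}\ge2$, and a set $F_j\subset K_1$ with $|K_1\setminus F_j|\le1/j$, such that each point of $F_j$ is mapped into $K$ by a $(j,1/j)$-typical word of length $n_j$. Choose $j(i)\to\infty$ so slowly that $N_i:=n_{j(i)}=O(i^{1/4})$.

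Let $x$ be uniformly distributed in an interval $J_0\subset K$ of length $\ell$. We construct an expansion $w_1w_2\cdots$ of $x$ recursively. Assume that, conditionally on the first $i-1$ steps, the remainder is uniformly distributed in an interval $J_{i-1}\subset K_1$ of length between $\ell/2$ and $\ell$. Cut $J_{i-1}$ into equal pieces of length between $q^{-N_i}\ell/2$ and $q^{-N_i}\ell$. To each piece we assign a word of length $N_i$ that maps some point of the piece into $K$. We take a typical word if the piece meets $F_{j(i)}$.

Let $w_i$ be the word assigned to the piece containing the remainder, and let $J_i$ be the image of this piece. Then $J_i$ has the same properties as $J_{i-1}$. Since the remainders stay bounded, $w_1w_2\cdots$ is an expansion of $x$.

Let $\chi_i=1$ if the piece used in step $i$ misses $F_{j(i)}$, and $\chi_i=0$ otherwise. The conditional expectation of $\chi_i$ is at most $2/(\ell j(i))\to0$. Since $\sum N_i^2/i^2<\infty$, the strong law for martingales gives
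\begin{equation*}
N_1\chi_1+\cdots+N_i\chi_i=o(N_1+\cdots+N_i)\quad\text{almost surely.}
\end{equation*}
Moreover, $N_i\to\infty$ and $N_{i+1}=o(N_1+\cdots+N_i)$. Hence $w_1w_2\cdots$ is almost surely $\mu$-generic.

We have shown that $K\setminus\nn_q(\mu)$ is a null set. Each $x\in(0,M)$ is mapped into $K$ by one of the countably many affine maps $T_w$, and a finite prefix does not affect genericity. So $I_q\setminus\nn_q(\mu)$ is a null set, too. \qed
\end{proofA}

\begin{proofB}
(i) Theorem \ref{t14} (i) and \eqref{11} give $\dim_H\nn_q\le\dim\nu_q$. The converse holds because $\nu_q(\nn_q)=1$.

(ii) Garsia \cite{Gar63} proved that $H_q<\log q$ for every Pisot number $q\in(1,2)$. We apply Theorem \ref{t14} (i).

(iii) Here $H_q=\log2>\log q$. We apply Lemma \ref{l22} (ii) and Theorem \ref{t14} (ii).

(iv) The necessity follows from (i). If $\dim\nu_q=1$, then $H_q\ge\log q$, and $q$ is not a Pisot number by (i) and (ii). So Theorem \ref{t14} (ii) applies. \qed
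\end{proofB}

\begin{proofC}
Since $H_q(\mu)=h(\mu)$, part (i) follows from Theorem \ref{t14} and Lemma \ref{l22} (ii).

For (ii) put $h:=-f\log f-(1-f)\log(1-f)$. If $h\ge\log q$, then we apply (i) to the Bernoulli measure with parameter $f$. If $h<\log q$, then choose $h<h'<\log q$. For large $n$, at most $e^{nh'}$ words of length $n$ have a proportion of ones sufficiently close to $f$. Each of them is a prefix of an expansion only on an interval of length $Mq^{-n}$. We conclude by the Borel--Cantelli lemma. \qed
\end{proofC}

\section{Final remarks}\label{s7}

If $q$ is a Salem number, then $V_n$ grows at most polynomially, and Lemma \ref{l23} fails. If $\dim\nu_q<1$, then $\nn_q$ is a null set by Theorem \ref{t12} (i); see \cite{Salem} for recent work on this dimension.

{\bf Question 1.} Does $\nn_q$ have full measure if $q$ is a Salem number with $\dim\nu_q=1$?

Our proof gives no information on the size of the exceptional null set.

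{\bf Question 2.} Is $\dim_H(I_q\setminus\nn_q)<1$ for every base without overlaps?

Another problem of Sidorov \cite{Sid} asks whether a number with a universal expansion must have a continuum of expansions. The following special case seems to be open as well.

{\bf Question 3.} Does every element of $\nn_q$ have a continuum of expansions?

\begin{thebibliography}{99}

\bibitem{AK} S. Akiyama, V. Komornik, Discrete spectra and Pisot numbers, J. Number Theory 133 (2013) 375--390. Numbering as in arXiv:1103.4508.

\bibitem{AZ} J. C. Alexander, D. Zagier, The entropy of a certain infinitely convolved Bernoulli measure, J. London Math. Soc. 44 (1991) 121--134.

\bibitem{BK} S. Baker, D. Kong, Numbers with simply normal $\beta$-expansions, Math. Proc. Cambridge Philos. Soc. 167 (2019) 171--192.

\bibitem{BV} E. Breuillard, P. P. Varj\'u, Entropy of Bernoulli convolutions and uniform exponential growth of linear groups, J. Anal. Math. 140 (2020) 443--481.

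\bibitem{dB} N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk, On the set of divisors of a number, Nieuw Arch. Wiskunde 23 (1951) 191--193.

\bibitem{EJK} P. Erd\H os, I. Jo\'o, V. Komornik, On the sequence of numbers of the form $\eps_0+\eps_1q+\cdots+\eps_nq^n$, $\eps_i\in\{0,1\}$, Acta Arith. 83 (1998) 201--210.

\bibitem{EK} P. Erd\H os, V. Komornik, Developments in non-integer bases, Acta Math. Hungar. 79 (1998) 57--83.

\bibitem{FS} D.-J. Feng, N. Sidorov, Growth rate for beta-expansions, Monatsh. Math. 162 (2011) 41--60.

\bibitem{Gar62} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, Trans. Amer. Math. Soc. 102 (1962) 409--432.

\bibitem{Gar63} A. M. Garsia, Entropy and singularity of infinite convolutions, Pacific J. Math. 13 (1963) 1159--1169.

\bibitem{Hoc} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, Ann. of Math. 180 (2014) 773--822.

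\bibitem{KK} S. Kittle, C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{Li} Y.-Q. Li, Digit frequencies of beta-expansions, Acta Math. Hungar. 162 (2020) 403--418.

\bibitem{MS} R. D. Mauldin, K. Simon, The equivalence of some Bernoulli convolutions to Lebesgue measure, Proc. Amer. Math. Soc. 126 (1998) 2733--2736.

\bibitem{OAI1} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, Arithmetic classification and non-Pisot singularity for Bernoulli convolutions, preprint, 2026, github.com/openai/math.

\bibitem{Shm} P. Shmerkin, On the exceptional set for absolute continuity of Bernoulli convolutions, Geom. Funct. Anal. 24 (2014) 946--958.

\bibitem{Sid-cont} N. Sidorov, Almost every number has a continuum of $\beta$-expansions, Amer. Math. Monthly 110 (2003) 838--842.

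\bibitem{Sid} N. Sidorov, Universal $\beta$-expansions, Period. Math. Hungar. 47 (2003) 221--231; arXiv:math/0209247.

\bibitem{Sol} B. Solomyak, On the random series $\sum\pm\lambda^n$ (an Erd\H os problem), Ann. of Math. 142 (1995) 611--625.

\bibitem{Var} P. P. Varj\'u, On the dimension of Bernoulli convolutions for all transcendental values of the parameter, Ann. of Math. 189 (2019) 1001--1011.

\bibitem{Rat} Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions, preprint, arXiv:2612.33422.

\bibitem{Salem} Dimension drop and entropy rigidity for Salem Bernoulli convolutions, preprint, arXiv:2612.50719.

\end{thebibliography}

\end{document}
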